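\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\db}{\bar\partial}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Rational and Du Bois singularities and $L^2$ extension]
{A characterization of rational and Du Bois singularities by $L^2$ extension theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


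\begin{abstract}
We prove that a germ of an analytic set in $\C^n$ is a rational singularity if and only if all sections bounded with respect to a semi-positive weight have $L^2$ holomorphic extensions. We also prove that bounded holomorphic functions on a set with Du Bois singularities extend to any pseudoconvex domain with a uniform $L^2$ estimate, up to an arbitrarily small power of the boundary distance, and that this characterizes Du Bois singularities among normal Cohen-Macaulay varieties. The method gives an $L^2$ extension theorem from every Cohen-Macaulay analytic set, for the measure defined by its dualizing sheaf.
\end{abstract}
\maketitle

\section{introduction}

Let $A$ be an analytic set in a pseudoconvex domain of $\C^n$. Holomorphic functions on $A$ extend to the domain by Cartan's Theorem B, and when $A$ is a plane the theorem of Ohsawa and Takegoshi \cite{O-T} provides extensions with weighted $L^2$ estimates. For singular $A$ such estimates can fail even for bounded data, as Diederich and Mazzilli \cite{D-M} and Ohsawa \cite{O} showed by examples. Guan and Li found general obstructions:

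\begin{thm}[\cite{G-L}] \label{GL}
Let $(A,o)$ be a germ of an analytic set of dimension $d$ in $\C^n$, $1\le d<n$. Weighted $L^2$ extension with respect to the volume measure of $A$ holds only if $o$ is regular. If $(A,o)$ is reducible, or if all functions vanishing on $A$ have order at least $d+1$ at $o$, then there are a plurisubharmonic $\varphi$ and a holomorphic $f$ on $A$ such that $|f|^2e^{-\varphi}$ is bounded, but no extension $F$ of $f$ makes $|F|^2e^{-\varphi}$ integrable near $o$.
\end{thm}

This leaves the following problem.

\smallskip
\noindent\textbf{Question.} For which singularities can bounded holomorphic functions be extended with $L^2$ estimates?
\smallskip

We give two answers, one for germs and one for arbitrary pseudoconvex domains. All analytic sets are reduced. By a \emph{weight} of rank $r$ on an open set $D$ we mean a metric $h=h_0e^{-\varphi}$ on $D\times\C^r$, where $\varphi$ is plurisubharmonic, and $h_0$ is smooth and Nakano semi-positive outside a hypersurface $H$ and locally on $D$ bounded below by a positive multiple of $\Id$. When $h$ is restricted to an analytic set, we require that $H$ contain no component of that set, and we put $0\cdot\infty=0$.

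\begin{thm} \label{main1}
For a germ $(A,o)$ of an analytic set in $\C^n$, the following are equivalent:
\begin{enumerate}
\item $o$ is a rational singularity of $A$ (possibly a regular point).
\item For every weight $h$ near $o$, every holomorphic $f:(A,o)\to\C^r$ with bounded $|f|_h$ has a holomorphic extension $F$ with $|F|_h^2$ integrable near $o$.
\end{enumerate}
If $(A,o)$ is Cohen-Macaulay or of dimension at most two, they are also equivalent to:
\begin{enumerate}
\item[(3)] Statement $(2)$ holds for the scalar weights $h=e^{-\varphi}$.
\end{enumerate}
\end{thm}

On general domains, a small loss admits a larger class of singularities. We write $\delta_\Omega$ for the distance to $\partial\Omega$ and $d\lambda$ for Lebesgue measure.

\begin{thm} \label{main2}
Let $X\subset\C^n$ be a pseudoconvex domain, $X_0\Subset X$ an open set and $A\subset X$ an analytic set.

$(1)$ Suppose that $A$ has Du Bois singularities, and let $0<\ve\le1$. There is a constant $C=C(A,X_0,\ve)$ such that, for every pseudoconvex open set $\Omega\subset X_0$ and every plurisubharmonic $\varphi\le0$ on $\Omega$, every holomorphic function $f$ on $A\cap\Omega$ with $|f|^2\le e^{(1+\ve)\varphi}$ has a holomorphic extension $F$ to $\Omega$ satisfying
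$$\int_\Omega|F|^2e^{-\varphi}\delta_\Omega^{\ve}\,d\lambda\le C.$$

$(2)$ Conversely, let $A$ be algebraic, normal and Cohen-Macaulay. Suppose that for every pseudoconvex $\Omega\subset X_0$ and every $\ve>0$, every bounded holomorphic function on $A\cap\Omega$ has a holomorphic extension in $L^2(\Omega,\delta_\Omega^\ve\,d\lambda)$. Then $A\cap X_0$ has Du Bois singularities.
\end{thm}

In part (1), $A$ need not be normal, Cohen-Macaulay or of pure dimension. For instance, it may have normal crossings or log canonical singularities \cite{K-K}.

The extension in Theorem \ref{main1} comes from a theorem for arbitrary Cohen-Macaulay sets. If $A$ has pure dimension $d$ and the $d$-forms $\omega_1,\dots,\omega_s$ generate its dualizing sheaf $\omega_A$, put
$$d\mu_A=\sum_k(\sqrt{-1})^{d^2}\omega_k\wedge\bar\omega_k\quad\text{on }A_{reg}.$$
Other generators change $\mu_A$ by a locally bounded factor.

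\begin{thm} \label{main3}
Let $X\subset\C^n$ be a pseudoconvex domain, $X_0\Subset X$ an open set, $A\subset X$ a Cohen-Macaulay analytic set of pure dimension and $0<\ve\le1$. There is a constant $C=C(A,X_0,\ve)$ such that, for every pseudoconvex open set $\Omega\subset X_0$ and every weight $h\ge\Id$ on $\Omega$, every holomorphic $f:A\cap\Omega\to\C^r$ has a holomorphic extension $F$ to $\Omega$ satisfying
\begin{equation}\label{est}
\int_\Omega|F|_h^2\,\delta_\Omega^\ve\,d\lambda\le C\int_{A\cap\Omega}|f|_h^2(\det h)^\ve\,d\mu_A .
\end{equation}
For germs and scalar weights there is no loss: if $|f|^2e^{-\varphi}$ is $\mu_A$-integrable near $o\in A$, then $f$ has an extension $F$ with $|F|^2e^{-\varphi}$ integrable near $o$.
\end{thm}

Integrability against $\mu_A$ cannot be weakened, see Remark \ref{sharp}.

As an example, let $A=\{z_1^{\alpha_1}+\cdots+z_m^{\alpha_m}=0\}\subset\C^n$ with $3\le m\le n$. The extension property of Theorem \ref{main1} holds at the origin exactly when $\sum1/\alpha_k>1$, and that of Theorem \ref{main2} exactly when $\sum1/\alpha_k\ge1$. Ohsawa's example $\{z_1z_2=0\}$ has the second property but not the first.

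\begin{rem}
For complete intersections, $\mu_A$ is the usual measure with the Jacobian in the denominator. In that case \eqref{est} is known with $\ve=0$ \cite{Ma,G-Z1,De2}, and so is the implication $(1)\Rightarrow(3)$ of Theorem \ref{main1}; see \cite{K-S} for hypersurfaces and for a comparison with Theorem \ref{GL}. More generally, the theorems of \cite{G-Z1,De2} extend from log canonical centers. Minimal centers are of log terminal type \cite{Ka}, and most rational singularities are not. Li \cite{Li} studied the multiplier ideals defined by $\mu_A$, and the last assertion of Theorem \ref{main3} is a restriction theorem for them.
\end{rem}

\begin{rem}
Together with Skoda's division theorem, property (3) gives the Brian\c{c}on-Skoda theorem on $A$. That theorem is known for rational singularities \cite{L-T,A-H,Li}, and among normal surfaces it characterizes them (see \cite{Li}). Ma, McDonald, R.G. and Schwede \cite{MMRS} proved it for pseudo-rational rings, and with a loss for Du Bois singularities, by tensoring a Koszul-type complex with the derived direct image of the structure sheaf of a blow-up. Our extension procedure is an analytic relative of their argument. The Koszul complex of $z-w$ acting on Hilbert space valued functions comes from the spectral theory of Taylor and Putinar \cite{E-P}.
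\end{rem}

\begin{rem}
We make no claim about \eqref{est} for $\ve=0$. We also do not decide whether (3) implies (1) in Theorem \ref{main1} without the extra hypothesis, or whether Theorem \ref{main2}(2) holds for all $A$.
\end{rem}

\section{proof of main results}

We begin with the notions of singularity theory that will be used.

\begin{defn}[see \cite{Ba}] \label{omega}
Let $A$ have pure dimension $d$, and let $p:A\to B$ be a finite surjective map to a $d$-dimensional manifold with local coordinates $x$. Write $dx=dx_1\wedge\cdots\wedge dx_d$. The \emph{dualizing sheaf} $\omega_A$ consists of the meromorphic forms $u\,dx$ such that $\Tr_p(ub)$ is holomorphic for all $b\in p_*\cO_A$. It does not depend on $p$, it is the sheaf of holomorphic $d$-forms on $A_{reg}$, and it contains $\pi_*\omega_Y$ for every resolution $\pi:Y\to A$.
\end{defn}

\begin{defn} \label{sing}
A normal point of $A$ is a \emph{rational singularity} if $R^q\pi_*\cO_Y=0$ there for $q>0$. By Kempf's criterion (see \cite[Section 2]{Li}), this means that $A$ is Cohen-Macaulay and $\mu_A$ is finite near that point.

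The set $A\subset X$ has \emph{Du Bois singularities} if over each relatively compact open subset of $X$ there is a log resolution $\pi:\widetilde X\to X$ of $(X,A)$, isomorphic outside $A$, such that $E=\pi^{-1}(A)_{red}$ satisfies $\pi_*\cO_E=\cO_A$ and $R^q\pi_*\cO_E=0$ for $q>0$. For algebraic sets this is equivalent to the usual definition \cite{Sch}.
\end{defn}

\begin{thm}[\cite{KSS}, Theorem 1.1] \label{KSS}
Let $A$ be a normal Cohen-Macaulay variety and $\pi:Y\to A$ a log resolution with reduced exceptional divisor $G$. Then $A$ has Du Bois singularities if and only if $\pi_*\omega_Y(G)=\omega_A$.
\end{thm}

We need three analytic results. The first two are cited for smooth metrics. They hold for our weights by the usual argument: remove $H$, which preserves pseudoconvexity, regularize $\varphi$ on an exhaustion, pass to a weak limit, and extend $L^2$ holomorphic functions across $H$.

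\begin{thm}[see \cite{De2}, Theorem 2.8] \label{OT}
Let $D\subset\C^n_g\times\C^m_w$ be a bounded pseudoconvex open set on which $|g|<1$, let $h$ be a weight on $D$ and let $0<t<n$. Every holomorphic $f$ on $D_0=D\cap\{g=0\}$ has a holomorphic extension $U$ to $D$ with
$$\int_D|U|_h^2|g|^{-2t}d\lambda\le C(n,t)\int_{D_0}|f|_h^2\,d\lambda.$$
\end{thm}

\begin{thm}[see \cite{De}, Chapter VIII, Theorem 6.1] \label{Hor}
Let $D\subset\C^N$ be pseudoconvex, $h$ a weight with $H=\emptyset$, $\theta$ a K\"ahler form and $\Psi$ a smooth function with $\sqrt{-1}\partial\db\Psi\ge c\theta$, $c>0$. If $\alpha$ is a $\db$-closed $\C^r$-valued $(0,q)$-form, $q\ge1$, and the right side below is finite, then $\alpha=\db\beta$ with
$$\int_D|\beta|^2_{\theta,h}e^{-\Psi}d\lambda\le\frac1{c}\int_D|\alpha|^2_{\theta,h}e^{-\Psi}d\lambda.$$
\end{thm}

\begin{thm}[\cite{G-Z2}] \label{SOC}
If $\varphi$ is plurisubharmonic and $f$ is holomorphic near a point of a manifold, and $|f|^2e^{-\varphi}$ is integrable near that point, then so is $|f|^2e^{-(1+\ve)\varphi}$ for some $\ve>0$.
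\end{thm}

Let $\Lambda^j=\Lambda^j\C^n$, with $e_1,\dots,e_n$ the basis of $\Lambda^1$. For $g=(g_1,\dots,g_n)$, let $\iota:\Lambda^j\to\Lambda^{j-1}$ be contraction with $g$. The next lemma is Skoda's division theorem in all degrees of the Koszul complex. It is of a well-known type, and the proof follows the method of \cite{Ho}.

\begin{lem} \label{division}
Let $D$ be a pseudoconvex open subset of the ball of radius $R$ in $\C^N$ and $h$ a weight on $D$. Let $g:D\to\C^n$ be holomorphic, with $|g|\le1$ and $g_1\not\equiv0$ on each component of $D$. Put $\|u\|_t^2=\int_D|u|_h^2|g|^{-2t}d\lambda$, and let $0\le j<n$, $0<\gamma\le1$. If $u:D\to\Lambda^j\otimes\C^r$ is holomorphic, $\iota u=0$ and $\|u\|_{n-j+\gamma}<\infty$, then $u=\iota v$ for a holomorphic $v$ with
$$\|v\|_{n-j-1+\gamma}\le C(n,N,R,\gamma)\,\|u\|_{n-j+\gamma}.$$
\end{lem}

\begin{proof}
We work on $D^*=D\setminus(H\cup\{g_1=0\})$ with the K\"ahler form $\theta=\sqrt{-1}\partial\db(|x|^2+\log|g|^2)$, where $x\in\C^N$. For a form $\alpha$ with values in $\Lambda^l\otimes\C^r$, $l\le n$, put
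$$[\alpha]^2=\int_{D^*}|\alpha|^2_{\theta,h}|g|^{-2(n-l+\gamma)}d\lambda.$$
Then $[\iota\alpha]\le C[\alpha]$. By Theorem \ref{Hor} with $\Psi=|x|^2+(n-l+\gamma)\log|g|^2$, the equation $\db\beta=\alpha$ is solvable with $[\beta]\le C[\alpha]$ whenever $\alpha$ is $\db$-closed of positive degree.

Let the $e_k$ anticommute with $1$-forms, so that $\iota\db=-\db\iota$. Put $b=\sum\bar g_ke_k/|g|^2$. Then $\iota b=1$ and $|b|=|g|^{-1}$. For a tangent vector $\xi$ we have $|\db b(\bar\xi)|^2=|g|^{-2}\,\partial\db\log|g|^2(\xi,\bar\xi)$, so $|\db b|_\theta\le C|g|^{-1}$. Hence the forms $u_q=b\wedge(\db b)^q\wedge u$ satisfy
$$[u_q]\le C[u],\qquad \iota u_0=u,\qquad \iota u_{q+1}=\db u_q,$$
and $u_q=0$ for $q\ge n-j$.

Put $\beta_q=0$ for $q\ge n-j$, and solve $\db\beta_q=u_q+\iota\beta_{q+1}$ successively for $q=n-j-1,\dots,1$, with $[\beta_q]\le C[u]$. This is possible because
$$\db(u_q+\iota\beta_{q+1})=\iota u_{q+1}-\iota(u_{q+1}+\iota\beta_{q+2})=0.$$
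The same identity for $q=0$ shows that $v=u_0+\iota\beta_1$ is holomorphic on $D^*$. We have $\iota v=u$ and $[v]\le C[u]$. Being locally square integrable on $D$, $v$ extends to $D$.
\end{proof}

Theorem \ref{OT} gives exponents below $n$, while Lemma \ref{division} needs exponents above $n$. The following lemma bridges this gap, and it is the only source of the loss $\ve$. From now on we put
$$\eta=\frac{\ve}{16n+16},\qquad \tilde h=h(\det h)^\ve.$$
Since $-\log\det h$ is plurisubharmonic, $\tilde h$ is again a weight. So is $h\delta_\Omega^\ve$ when $\Omega$ is pseudoconvex.

\begin{lem} \label{gain}
Let $\Omega\subset\C^n$ be open and $a\in\C^n$, with $\operatorname{diam}(\Omega\cup\{a\})\le1/4$. Let $h\ge\Id$ be a weight on $\Omega$. If $V:\Omega\to\C^r$ is holomorphic, and $V(a)=0$ in case $a\in\Omega$, then
$$\int_\Omega\frac{|V|_h^2\,\delta_\Omega^\ve}{|z-a|^{2(n+\eta)}}\,d\lambda\le C(n)\int_\Omega\frac{|V|_{\tilde h}^2}{|z-a|^{2(n-\eta)}}\,d\lambda.$$
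\end{lem}

\begin{proof}
Let $I$ be the integral on the right, $\delta=\delta_\Omega$ and $M=4n+4$, so that $4\eta M=\ve$. Where $|z-a|\ge(\delta/\det h)^M$, the left integrand is at most the right one.

At any other point $z$ we have $|z-a|<\delta(z)/4$. Thus $a\in\Omega$ and $V(a)=0$. Since $\int_\Omega|V|^2d\lambda\le I$, Cauchy's estimates give $|V(z)|^2\le CI\,|z-a|^2\delta^{-2n-2}$. Also $|V|_h^2\le|V|^2\det h$, because $h\ge\Id$, and
$$\delta^{-2n-2}\det h\le(\det h/\delta)^{2n+2}\le|z-a|^{-1/2}.$$
As $2\eta\le1/2$, the left integrand is at most $CI\,|z-a|^{1-2n}$, which is integrable.
\end{proof}

The local extensions will be glued by homological algebra. Let $X_0\Subset X$ be as in the theorems. Let $\cH$ be the Hilbert space of holomorphic maps $\Omega\to\C^r$ that are square integrable for some weight on an open set $\Omega\subset X_0$. We also allow $\cH$ to be a Hilbert sum of countably many such spaces, and then $\Omega$ means the disjoint union of the open sets.

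Consider complexes $(C^\bullet,d)$ of nuclear Fr\'echet spaces, zero in negative degrees, with commuting continuous operators $w_1,\dots,w_n$ which commute with $d$. Morphisms are continuous and commute with the $w_k$. Define a complex $K(C)$ by
$$K(C)^m=\bigoplus_{j=0}^n\Lambda^j\otimes\cH\hot C^{m+j},$$
with differential $\iota+(-1)^jd$, where $\iota$ is contraction with $(z_k\otimes1-1\otimes w_k)_{k}$. A cocycle of degree zero is thus a sequence $U=(U^0,\dots,U^n)$ with
\begin{equation}\label{cocycle}
\iota U^{j+1}=(-1)^{j+1}dU^j\quad(0\le j<n),\qquad dU^n=0.
\end{equation}

\begin{lem} \label{descent}
\textup{(a)} A quasi-isomorphism $C\to C'$ induces one $K(C)\to K(C')$.

\textup{(b)} Let $a\in\Omega$, and let $\ell$ be a continuous functional on $C^0$ with $\ell\circ w_k=a_k\ell$ for all $k$. Then $(\mathrm{ev}_a\otimes\ell)(U^0)$ depends only on the class of $U$ in $H^0(K(C))$. We call it the \emph{value} of the class at $(a,\ell)$.

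\textup{(c)} Let $C=\cO(A)$, placed in degree zero, where the $w_k$ are the coordinate functions. For each class in $H^0(K(C))$ there is $F\in\cH$ such that $F(a)$ is its value at $(a,\mathrm{ev}_a)$ for all $a\in A\cap\Omega$.
\end{lem}

\begin{proof}
(a) The mapping cone is an exact complex of nuclear Fr\'echet spaces, so it stays exact after applying $\cH\hot\,\cdot\,$ (Grothendieck's theorem; see \cite[Chapter IX, Section 5]{De}). Now use the finite filtration of $K$ by $j$.

(b) The component $U^0$ of a coboundary lies in the image of $\iota$, which is killed by $\mathrm{ev}_a\otimes\ell$.

(c) As $\cO(X)\to\cO(A)$ is onto, $U^0$ lifts to an element of $\cH\hot\cO(X)$. Write it as $\sum c_kv_k\otimes\phi_k$, where $\sum|c_k|<\infty$ and the sequences $(v_k)$ in $\cH$ and $(\phi_k)$ in $\cO(X)$ are bounded. The $\phi_k$ are uniformly bounded on $X_0$, so $F=\sum c_k\phi_kv_k$ converges in $\cH$. It has the required values.
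\end{proof}

Recall that $\cH\hot\cO(W)$ is the space of $\cH$-valued holomorphic functions on $W$. It contains every holomorphic function on $\Omega\times W$ that is square integrable for the weight of $\cH$.

With these preparations we can prove the theorems.

\medskip
\noindent\textbf{Proof of Theorem \ref{main3}.}
We may shrink $X$, keeping it pseudoconvex with $X_0\Subset X$, and rescale so that $\operatorname{diam}X\le1/4$. We may then assume that $\omega_A$ has a resolution $Q_\bullet\to\omega_A$, possibly infinite, by free $\cO_A$-modules of finite rank, where the basis of $Q_0$ maps to $\omega_1,\dots,\omega_s$. Take a projective resolution $\pi:Y\to A$ on which the meromorphic forms $\pi^*\omega_k$ generate an invertible sheaf. Let $\cL$ be the invertible sheaf of meromorphic functions $\sigma$ such that all $\sigma\pi^*\omega_k$ are holomorphic.

Fix a countable, locally finite cover $\cW=(W_i)$ of $Y$ by coordinate balls, each relatively compact in a chart on which $\cL$ has a generator $\sigma_i$. On $W_i$ the measure $\pi^*\mu_A$ is comparable to $|\sigma_i|^{-2}d\lambda$. Let $C_1$ be the alternating \v{C}ech complex of $\cW$ with values in $\cL$. On all complexes below, $w_k$ acts as multiplication by the $k$-th coordinate function of $\C^n$. So $\iota$ is contraction with
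$$g(z,w)=z-\pi(w),\qquad (z,w)\in\Omega\times Y.$$
Let $\cH$ be the space of holomorphic maps on $\Omega$ that are square integrable for $h\delta_\Omega^\ve$. Put $N=\int_{A\cap\Omega}|f|^2_{\tilde h}d\mu_A$, which we may assume finite.

\emph{Step 1: a cocycle in $K(C_1)$.} In this step constants may depend on the indices of the cover, but not on $\Omega,r,h,f$.

The meromorphic map $f_i=(f\circ\pi)/\sigma_i$ on $W_i\cap\pi^{-1}(\Omega)$ satisfies $\int|f_i|^2_{\tilde h}d\lambda\le CN$, so it is holomorphic. We use $(g,w)$ as coordinates on $\Omega\times W_i$ and regard $f_i$ as a function on $\{g=0\}$. Theorem \ref{OT} gives an extension $U_i$ with
$$\int_{\Omega\times W_i}|U_i|^2_{\tilde h(z)}|g|^{-2(n-\eta)}d\lambda\le CN.$$
Put $U^0=(U_i\sigma_i)\in\cH\hot C_1^0$. The components of $dU^0$, written in the frames $\sigma_i$, obey the same bound and vanish on $\{g=0\}$. Apply Lemma \ref{gain} with $a=\pi(w)$ for each fixed $w$, and integrate in $w$. We find that each component $u$ of $dU^0$ satisfies
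$$\|u\|_{n+\eta}^2\le CN,$$
where $\|\cdot\|_t$ is the norm of Lemma \ref{division} for the weight $h\delta_\Omega^\ve$.

Suppose that $U^0,\dots,U^j$ have been constructed according to \eqref{cocycle}, that $j<n$, and that the components of $dU^j$ satisfy $\|u\|^2_{n-j+\eta}\le CN$. We have $\iota\,dU^j=0$: this is trivial for $j=0$, and otherwise $\iota\,dU^j=d\,\iota U^j=\pm ddU^{j-1}=0$. Lemma \ref{division}, applied on the pseudoconvex sets $\Omega\times(W_{i_0}\cap\dots\cap W_{i_{j+1}})$, gives $U^{j+1}$ satisfying \eqref{cocycle}. Its components, and hence those of $dU^{j+1}$, satisfy $\|u\|^2_{n-j-1+\eta}\le CN$. Finally $\iota\,dU^n=0$ forces $dU^n=0$, as $\iota$ is injective on $\Lambda^n$ where $g\neq0$.

Since $|g|\le1$, each component of the resulting cocycle $U$ has squared $L^2(h\delta^\ve_\Omega)$ norm at most $CN$.

\emph{Step 2: descent to $A$.} Consider the morphisms
$$C_1\longrightarrow C_2\longleftarrow C_3\longrightarrow C_4\longleftarrow C_5=\cO(A),$$
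where
$$C_3=\Gamma(Y,\sHom(\pi^*Q_\bullet,\omega_Y)),\qquad C_4=\Gamma(A,\sHom(Q_\bullet,\omega_A)),$$
and $C_2$ is the total \v{C}ech complex of $\cW$ with values in $\sHom(\pi^*Q_\bullet,\omega_Y)$. The two outer arrows send a function $\sigma$ to $(\sigma\omega_1,\dots,\sigma\omega_s)$. The arrow $C_3\to C_4$ comes from $\pi_*\omega_Y\subset\omega_A$.

The arrow $C_3\to C_2$ is a quasi-isomorphism. Indeed, the terms of $\sHom(\pi^*Q_\bullet,\omega_Y)$ are sums of copies of $\omega_Y$, and $H^q(Y,\omega_Y)=0$ for $q>0$ by the Grauert-Riemenschneider vanishing theorem \cite{Ta}, since $A$ is Stein. The arrow $C_5\to C_4$ is also a quasi-isomorphism. Indeed, since $A$ is Cohen-Macaulay, $\sHom(\omega_A,\omega_A)=\cO_A$ and $\mathcal{E}xt^q_{\cO_A}(\omega_A,\omega_A)=0$ for $q>0$ \cite[Theorem 3.3.10]{B-H}.

By Lemma \ref{descent}(a), $U$ therefore determines a class in $H^0(K(C_5))$. Let $F\in\cH$ be given by Lemma \ref{descent}(c).

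Let $a\in A_{reg}\cap\Omega$ be a point over which $\pi$ is biholomorphic and $\omega_1(a)\ne0$, and choose $i$ with $w=\pi^{-1}(a)\in W_i$. On $C_1^0$ and $C_5^0$, let $\ell$ be the value of a function at $w$ or $a$. On $C_2^0$, $C_3^0$ and $C_4^0$, let $\ell$ be the value at that point of the first of the $s$ forms, divided by $\omega_1$. For cochains we use the $i$-th component. These functionals are compatible with the four arrows, so Lemma \ref{descent}(b) gives
$$F(a)=U_i(a,w)\sigma_i(w)=f(a).$$
Such points are dense in $A\cap\Omega$. Hence $F$ extends $f$.

\emph{Step 3: the constant.} If no constant $C$ worked, there would be data $(\Omega_\nu,h_\nu,f_\nu)$ with $N_\nu\le2^{-\nu}$ such that all extensions of $f_\nu$ have norm at least $1$ in the corresponding space $\cH_\nu$. The constants of Step 1 do not depend on $\nu$. So the cocycles $U_\nu$ together form a cocycle for $\cH=\bigoplus\cH_\nu$. Step 2 then gives extensions $F_\nu$ with $\sum\|F_\nu\|^2<\infty$, a contradiction. This proves \eqref{est}.

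For the last assertion we may assume $\varphi\le0$. Apply Theorem \ref{SOC} to the functions $f_i$ at the points of the compact set $\pi^{-1}(o)$. It shows that $|f|^2e^{-(1+\ve)\varphi}$ is $\mu_A$-integrable near $o$ for some $\ve>0$. Now apply \eqref{est} on a small ball centered at $o$.
\hfill $\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{main2}(1).}
Shrink and rescale $X$ as above, put $h=e^{-\varphi}$, and define $\cH$ and $g$ as before, now with $\pi:\widetilde X\to X$ as in Definition \ref{sing}. Let $E_\alpha$ be the components of $E$, which are smooth and finite in number, and put $E_J=\bigcap_{\alpha\in J}E_\alpha$.

Choose countable, locally finite covers $(W_i^k)_i$ of $\widetilde X$, $0\le k\le n$, by concentric coordinate polydiscs with $W_i^{k+1}\Subset W_i^k$. We take $W_i^0$ relatively compact in a chart in which each $E_\alpha$ is either empty or a coordinate hyperplane $\{w_\alpha=0\}$. Put $W_I^k=\bigcap_{i\in I}W_i^k$ and
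$$C^q=\prod_{|I|+|J|=q+2}\cO(W_I^n\cap E_J),\qquad I,J\ne\emptyset.$$
This is the total \v{C}ech complex of the resolution
$$0\to\cO_E\to\bigoplus_{|J|=1}\cO_{E_J}\to\bigoplus_{|J|=2}\cO_{E_J}\to\cdots,$$
so it computes $H^\bullet(E,\cO_E)$. Since $A$ is Stein and has Du Bois singularities, the pull-back $\cO(A)\to C^\bullet$ is a quasi-isomorphism.

We construct a cocycle in $K(C)$ as in Step 1 above. The new point is that $d$ also involves restrictions from $E_J$ to $E_{J\cup\{\alpha\}}$. To control them, put $\beta=\eta/(n+1)$, and in each chart put
$$\rho_J=\prod_{\alpha\notin J}|w_\alpha|^{-2(1-\beta)}.$$
This is an integrable weight on $W_i^0\cap E_J$, and the versions for different charts are comparable on overlaps. For $0\le t\le n+1$, $\alpha\notin J$, fixed $z$, and $u$ holomorphic on $W_I^k\cap E_J$, we claim that
\begin{equation}\label{trace}
\int_{W_I^{k+1}\cap E_{J\cup\{\alpha\}}}|u|^2|g|^{-2(t-\beta)}\rho_{J\cup\{\alpha\}}\,d\lambda\le C\int_{W_I^k\cap E_J}|u|^2|g|^{-2t}\rho_J\,d\lambda.
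\end{equation}
To see this, take a point $w$ of the domain on the left and put $g_0=g(z,w)$. For a small constant $c>0$, the disc $|w_\alpha|<c|g_0|$ through $w$ lies in $W_I^k\cap E_J$, and $|g|\le2|g_0|$ on it. The sub-mean value inequality on this disc, for the radial weight $|w_\alpha|^{-2(1-\beta)}$, gives
$$|u(w)|^2|g_0|^{2\beta}\le C\int_{|w_\alpha|<c|g_0|}|u|^2|w_\alpha|^{-2(1-\beta)}d\lambda(w_\alpha).$$
Multiplying by $|g_0|^{-2t}\rho_{J\cup\{\alpha\}}$ and integrating gives \eqref{trace}.

By hypothesis $|f|_{\tilde h}\le1$. By Theorem \ref{OT}, $f\circ\pi$ extends from $\{g=0\}$ to a function $U^0_{i,\alpha}$ on $\Omega\times(W_i^0\cap E_\alpha)$ with
$$\int|U^0_{i,\alpha}|^2_{\tilde h}\,|g|^{-2(n-\eta+\beta)}\rho_{\{\alpha\}}\,d\lambda\le C.$$
The components of $dU^0$ vanish on $\{g=0\}$. By \eqref{trace}, on the cover $(W_i^1)$ they satisfy the corresponding bounds with exponent $n-\eta$. Lemma \ref{gain} then gives $\|u\|_{n+\eta}\le C$ for each of them, where on $E_J$ we use the weight $h\delta_\Omega^\ve\rho_J$.

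Now alternate Lemma \ref{division} and \eqref{trace}. For $0\le j<n$, the components of $dU^j$ on the cover $(W_i^{j+1})$ satisfy $\|u\|_{n-j+\gamma_j}\le C$, where $\gamma_j=\eta-j\beta>0$. So Lemma \ref{division} produces $U^{j+1}$ on that cover. Restricting to $(W_i^n)$, we obtain a cocycle $U$ in $K(C)$. Its components have $L^2(h\delta_\Omega^\ve)$ norms bounded independently of $\Omega,\varphi,f$.

Lemma \ref{descent}(a),(c) now gives $F\in\cH$. For $a\in A\cap\Omega$, choose $w\in W_i^n\cap E_\alpha$ with $\pi(w)=a$, and let $\ell$ evaluate the $(i,\alpha)$-component at $w$. Lemma \ref{descent}(b) gives $F(a)=U^0_{i,\alpha}(a,w)=f(a)$.

If the norms of the minimal extensions were unbounded, we could choose data for which they exceed $2^\nu$, and apply the Hilbert sum argument of Step 3 to $2^{-\nu}f_\nu$ to get a contradiction.
\hfill $\Box$

\medskip
For the converse statements we fix some notation. Let $(A,o)$ have pure dimension $d\ge1$. Choose linear coordinates $(x,y)\in\C^d\times\C^{n-d}$ centered at $o$, and small polydiscs $B$ and $P$, such that the projection $p(x,y)=x$ makes $A\cap(B\times P)$ a finite branched covering of $B$, of degree $e$ and with $o$ the only point over $0$. Put $R=\cO_{B,0}$ and $S=\cO_{A,o}$. Choose $b_1,\dots,b_e\in S$ forming a basis over the fraction field of $R$.

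Let $\Delta\in R$ be a nonzero multiple of the discriminant $\det(\Tr(b_ib_j))$ such that the covering is unbranched outside $H_0=\{\Delta=0\}$. Then $\Delta$ is a universal denominator for $S$. After shrinking $B$, let $\nu:B'\to B$ be a sequence of blow-ups with smooth centers over $H_0$ such that $\nu^{-1}(H_0)$ is a simple normal crossing divisor.

For a weight $h$ near $0\in B$, let $\mathcal E(h)\subset R^r$ be the module of square integrable germs. Then
\begin{equation}\label{product}
|F|^2_{p^*h}\text{ is integrable near }o\quad\Longrightarrow\quad F\in\mathcal E(h)\cdot\cO_{\C^n,o}.
\end{equation}
Indeed, the Taylor coefficients of $F$ in $y$ lie in $\mathcal E(h)$ by Parseval's identity, and Krull's intersection theorem applies.

We shall test the extension property on one particular section. For $x\notin H_0$, let $a_1,\dots,a_e$ be the points of $A$ over $x$. Let $M(x)$ be the matrix whose $i$-th column is $\mathbf b(a_i)$, where $\mathbf b=(b_1,\dots,b_e)^t$. The formula $|v|_{h_0}=|M^{-1}v|$ does not depend on the order of the $a_i$. It defines a flat metric on $B\setminus H_0$, bounded below since $M$ is bounded. Thus $h_0$ is a weight, and $|\mathbf b|_{p^*h_0}=1$ on $A\setminus p^{-1}(H_0)$.

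\begin{lem} \label{test}
Let $k\in S$ and let $\varphi$ be plurisubharmonic near $0\in B$. Suppose that $k\mathbf b$ has an extension which is square integrable near $o$ for $p^*(h_0e^{-\varphi})$. Then there are finitely many $c_l\in S$ and meromorphic functions $u_l$ on $(A,o)$ such that the forms $u_l\,dx$ are square integrable for $e^{-\varphi\circ p}$ and
\begin{equation}\label{dual}
kb=\sum_lc_l\Tr(u_lb)\qquad\text{for all }b\in S.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{product}, $k\mathbf b=\sum c_lv_l$ on $A$, with $c_l\in S$ and $v_l\in\mathcal E(h_0e^{-\varphi})$. The trace form is nondegenerate, so $v_l=(\Tr(u_lb_j))_j$ for a meromorphic $u_l$. This says $v_l=M\,(u_l(a_i))_i$. Hence $|v_l|^2_{h_0}=\sum_i|u_l(a_i)|^2$, which gives the integrability. The identity \eqref{dual} holds for $b=b_1,\dots,b_e$, and so for all $b$ by linearity over the fraction field of $R$.
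\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}.}
$(1)\Rightarrow(2)$. Near $o$, the set $A$ is irreducible and Cohen-Macaulay, and the forms $\pi^*\omega_k$ are holomorphic on a resolution $Y$. We may assume $h=h_0e^{-\varphi}\ge\Id$. If $\varphi\equiv-\infty$ on $A$, then $f=0$ and there is nothing to prove. Otherwise $-\log\det h$ pulls back to a plurisubharmonic function on $Y$. By Skoda's integrability theorem, $(\det h)^\ve$ is integrable near the compact set $\pi^{-1}(o)$ for small $\ve>0$. So the right side of \eqref{est} is finite for a small ball $\Omega$ centered at $o$, and Theorem \ref{main3} applies.

The implication $(2)\Rightarrow(3)$ is trivial. We next show that, for any germ, (3) implies that $(A,o)$ is normal and that $\mu_A$ is finite near $o$. We may assume $\dim_oA\ge1$.

First, $(A,o)$ is irreducible, by Ohsawa's argument (see \cite{G-L}). Otherwise write $A=A_1\cup A_2$ without common components, and choose $f_i$ vanishing on $A_i$ and on no other component of $A$. Then $|f_1|=|f_1+f_2|$ on $A_2$ and $f_1=0$ on $A_1$. An $L^2$ extension of $f_1|_A$ for the weight $|f_1+f_2|^{-2}$ has the form $(f_1+f_2)G$. Then $G=0$ on $A_1$ and $G=1$ on $A_2$, which is absurd.

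Second, if $b$ is weakly holomorphic, then $\Delta b\in S$ is bounded for the weight $|\Delta|^{-2}$. Its $L^2$ extension is divisible by $\Delta$, so $b\in S$. Thus $A$ is normal at $o$.

Third, let $\zeta=u\,dx\in\omega_{A,o}$. Choose an effective divisor $D$ on $B'$ such that $\cO(-D)$ is $\nu$-ample and equal to $\mathfrak a\cdot\cO_{B'}$ for an ideal $\mathfrak a\subset\cO_B$. Let $p':A'\to B'$ be the normalization of the main component of $A\times_BB'$. For large $m$, the sheaf $p'_*\cO_{A'}(-mp'^*D)$ is generated near $\nu^{-1}(0)$ by finitely many sections. By normality each of them is an element $b\in S$, and $|b|\le C|\mathfrak a|^m$, where $|\mathfrak a|$ is the norm of a system of generators.

By (3) and \eqref{product}, $b\in\mathcal E(|\mathfrak a|^{-2m})\cdot S$. Since $\Tr(uS)\subset R$, we get $\Tr(ub)\in\mathcal E(|\mathfrak a|^{-2m})$. Hence the form $\Tr(ub)\,dx$, pulled back to $B'$ and divided by a local equation of $mD$, is square integrable, and so holomorphic. It follows that $\Tr_{p'}(b'\zeta)$ is holomorphic for every local section $b'$ of $p'_*\cO_{A'}$. By Definition \ref{omega}, $\zeta$ is holomorphic on $A'_{reg}$.

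The covering $p'$ is branched only along a normal crossing divisor. So $A'$ is locally the image of a polydisc under a finite map, obtained by extracting roots of the coordinates. The pull-back of $\zeta$ to this polydisc is holomorphic outside codimension two, and hence everywhere. Therefore $\zeta$ is square integrable near each point of the compact fibre of $A'$ over $o$. Thus $\mu_A$ is finite near $o$.

By Kempf's criterion, (3) implies (1) when $(A,o)$ is Cohen-Macaulay. This is automatic for normal germs of dimension at most two.

It remains to show that (2) implies that $(A,o)$ is Cohen-Macaulay. Apply (2) to $\mathbf b$ and $p^*h_0$, and use Lemma \ref{test} with $k=1$ and $\varphi=0$. For $b\in S$, the meromorphic function $\Tr(u_lb)$ is square integrable, so it lies in $R$. Thus \eqref{dual} factors the identity of $S$ through a finite free $R$-module. So $S$ is free over $R$, that is, Cohen-Macaulay.
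\hfill $\Box$

\begin{rem} \label{sharp}
In Lemma \ref{test}, let $u\,dx\in\omega_{A,o}$. Multiplying \eqref{dual} by $u$ and taking traces gives $ku=\sum\Tr(uc_l)u_l$, with $\Tr(uc_l)\in R$. So for $h=p^*(h_0e^{-\varphi})$ and $f=k\mathbf b$, an $L^2$ extension near $o$ can exist only if $|f|_h^2=|k|^2e^{-\varphi\circ p}$ is $\mu_A$-integrable near $o$. If $A$ is Cohen-Macaulay, this condition is also sufficient, by Theorem \ref{SOC}, H\"older's inequality and \eqref{est}.
\end{rem}

\noindent\textbf{Proof of Theorem \ref{main2}(2).}
Let $o\in A\cap X_0$, and choose $B\times P\subset X_0$ as above. Let $\zeta=u\,dx$ be one of the generators of $\omega_A$ on $B\times P$. The map $G\mapsto\Tr(uG)$ from $\cO(P)$ to $\cO(B)$ is continuous by the closed graph theorem. So for a neighborhood $B_1\Subset B$ of $0$ there is an open set $P_1\Subset P$ such that
\begin{equation}\label{residue}
\Big|\sum_iu(a_i)G(a_i)\Big|^2\le C\int_{P_1}|G|^2d\lambda,\qquad x\in B_1\setminus H_0,\quad G\in\cO(P).
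\end{equation}

Near a point of $\nu^{-1}(0)$, take coordinates $t$ with $\nu^{-1}(H_0)=\{t_1\cdots t_l=0\}$. For small $\rho>0$ and real $\theta_1,\dots,\theta_l$, put
\begin{align*}
T&=\{|t_j|<2\rho\ \text{for all }j,\quad t_j\ne0\ \text{and}\ |\arg t_j-\theta_j|<\pi/2\ \text{for }j\le l\},\\
T'&=\{|t_j|<\rho\ \text{for all }j,\quad t_j\ne0\ \text{and}\ |\arg t_j-\theta_j|<\pi/4\ \text{for }j\le l\}.
\end{align*}
The set $T$ is convex and $\nu$ is biholomorphic on it. So $\Omega=\nu(T)\times P$ is pseudoconvex, and $A\cap\Omega$ is a disjoint union of $e$ sheets over $\nu(T)$.

Let $f$ be $1$ on the $i$-th sheet and $0$ on the others. Let $F$ be a holomorphic extension of $f$ in $L^2(\Omega,\delta_\Omega^\ve\,d\lambda)$. By \eqref{residue} with $G=F(x,\cdot)$,
$$|u(a_i(x))|^2\le C\int_{P_1}|F(x,y)|^2d\lambda(y),\qquad x\in\nu(T).$$

For $t\in T'$, the set $T$ contains the ball of radius $c|t_1\cdots t_l|$ about $t$. The Jacobian determinant of $\nu$ is a unit times a monomial in $t_1,\dots,t_l$. By the inverse function theorem, $\nu(T)$ therefore contains the ball of radius $c|t_1\cdots t_l|^{N}$ about $\nu(t)$, for some $N$ independent of $t$ and $\ve$. Hence $\delta_\Omega\ge c|\Delta|^N$ on $\nu(T')\times P_1$, and
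$$\int_{\nu(T')}|u(a_i(x))|^2|\Delta|^{N\ve}d\lambda\le C\int_\Omega|F|^2\delta_\Omega^\ve\,d\lambda<\infty.$$
Finitely many sets $\nu(T')$ cover a neighborhood of $0$ minus $H_0$. Since $\ve$ is arbitrary, we conclude that
\begin{equation}\label{logpole}
|\Delta|^\ve\text{ is $\mu_A$-integrable near $o$ for every }\ve>0.
\end{equation}

Let $\pi:Y\to A$ be a log resolution. By \eqref{logpole}, each $\pi^*\zeta$ has at most simple poles near $\pi^{-1}(o)$. It has no poles along non-exceptional divisors, because $A$ is normal. Thus $\pi_*\omega_Y(G)=\omega_A$ at $o$, where $G$ is the reduced exceptional divisor. By Theorem \ref{KSS}, $o$ is a Du Bois singularity.
\hfill $\Box$

\begin{rem}
The proof of \eqref{logpole} uses only that $A$ has pure dimension. For the surface $\{z_1^2+z_2^q=0\}\subset\C^3$ of \cite{D-M}, with $q$ odd, the generator of $\omega_A$ has a pole of order $q-1$ on the normalization. So \eqref{logpole} fails for every odd $q\ge3$, and on some pseudoconvex domain a locally constant function on $A$ has no extension in $L^2(\delta_\Omega^\ve\,d\lambda)$ for small $\ve>0$.
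\end{rem}

\end{document}
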